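\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{IR}{Izumi--Rees Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\A{\mathbf{A}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\k{\mathbf{k}}
\def\dto{\dashrightarrow}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Universality for Cox rings]{Universality for Cox rings and pseudoeffective cones of point blowups and toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

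\begin{abstract}
We show that the Cox ring of every smooth projective rational variety of dimension $n$ is a Veronese subring of the Cox ring of a blowup of $\P^{2n+1}$ at finitely many points in linearly general position, and that its pseudoeffective cone is a linear section of the pseudoeffective cone of that blowup. The same holds with a projectivized toric vector bundle of rank $2n+2$ in place of the blowup. This determines which graded rings are section rings on projectivized toric vector bundles. We prove a similar theorem for cotangent bundles of Losev--Manin spaces.
\end{abstract}

\maketitle

\section{Introduction}

A projectivized toric vector bundle has a polyhedral nef cone, by a theorem of Hering, Musta\c{t}\u{a}, and Payne, who asked whether its section rings and Cox ring must be finitely generated \cite{HMP}. Gonz\'alez, Hering, Payne, and S\"u{\ss} showed that they need not be \cite{GHPS}. They related certain bundles to blowups of projective space, where finite generation for very general points had been decided by Mukai \cite{Mukai} and by Castravet and Tevelev \cite{CT06}. Since then, Kaveh and Manon have given criteria for finite generation \cite{KM}, and more counterexamples have come from the failure of $\overline{M}_{0,n}$ to be a Mori dream space \cite{CT15, CLTU, Braun}.

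Here we determine which section rings occur. A projectivized toric vector bundle on a smooth base is smooth and rational, and we show that there is no other restriction. The same is already true for blowups of projective space at distinct points.

Let $\k$ be an algebraically closed field of any characteristic. Varieties are irreducible, normal, and projective. In the spirit of \cite{HK}, we call a dominant rational map $\psi: X \dto Y$ a \emph{contraction} if every prime divisor of $Y$ is dominated by a prime divisor of $X$, and every rational function on $X$ with no pole dominating $Y$ is a function on $Y$. If $X$ and $Y$ are smooth, then $\psi^*$ is injective on Picard groups and
\[
H^0(Y, D) = H^0(X, \psi^* D)
\]
for every divisor $D$; see Lemma~\ref{lem:sections}. So the Cox ring of $Y$ is the Veronese subring of the Cox ring of $X$ with degrees in $\psi^* \Pic(Y)$.

\begin{thm} \label{thm:points}
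Let $Y$ be a smooth rational variety of dimension $n \geq 2$, and let $m \geq 2n+1$. Then there are a finite set $S \subset \P^m$ of points in linearly general position and a contraction $\Bl_S \P^m \dto Y$.
\end{thm}

\begin{thm} \label{thm:bundles}
Let $Y$ be a smooth rational variety of dimension $n \geq 2$, and let $r \geq 2n+2$. Then every smooth toric variety of dimension at most $r$, with sufficiently many rays in terms of $Y$ and $r$, carries a toric vector bundle $\F$ of rank $r$ with a contraction $\P(\F) \dto Y$.
\end{thm}

\noindent In particular, a graded ring is the section ring of a line bundle on a smooth projectivized toric vector bundle if and only if it is the section ring of a line bundle on a smooth rational variety. Our bundles are of the simplest kind considered in \cite{GHPS}. Each Klyachko filtration has at most one nonzero proper subspace, and these subspaces are hyperplanes in linearly general position.

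Cotangent bundles of toric varieties are defined over the prime field, so they cannot account for all rational varieties. Over $\Q$, however, one sequence of them accounts for a great many. Let $\overline{L}_d$ be the Losev--Manin space of dimension $d$, which is the toric variety of the permutahedron.

\begin{thm} \label{thm:cotangent}
Suppose $\k$ has characteristic zero. Let $Y$ be obtained from $\P^n_\Q$, for $n \geq 2$, by successively blowing up smooth irreducible centers, each having a rational point, and extending scalars to $\k$. Then there is a contraction $\P(\Omega_{\overline{L}_d}) \dto Y$ for all sufficiently large $d$.
\end{thm}

A contraction realizes the effective cone of $Y$ as a linear section of the effective cone of $X$. Linear sections need not commute with closures, and so the following statement requires a further argument.

\begin{thm} \label{thm:cones}
The contractions $\psi$ in Theorems~\ref{thm:points}, \ref{thm:bundles}, and \ref{thm:cotangent} can be chosen so that a real divisor class $D$ on $Y$ is pseudoeffective if and only if $\psi^* D$ is pseudoeffective.
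\end{thm}

\begin{remark}
Payne \cite{Payne} and N{\o}dland \cite{Nodland} proved Murphy's Law for moduli spaces of toric vector bundles. The theorems above concern the geometry of a single bundle. The closest earlier result in this direction is \cite[Theorem~9.1]{CLTU}, which builds on \cite{CT15} and relates the blowup of an arbitrary toric variety at one general point to the corresponding blowup of a large Losev--Manin space. Here $Y$ may be any rational variety, its exceptional divisors need not be unirational, and the dimension in Theorem~\ref{thm:points} depends only on that of $Y$.
\end{remark}

\begin{remark}
The contractions cannot be morphisms in general, because their sources have no odd cohomology. Also, we do not claim that the source is a Mori dream space when $Y$ is one, and we do not classify the bundles with finitely generated Cox rings.
\end{remark}

The following special case shows what Theorem~\ref{thm:points} says about interpolation.

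\begin{example}
Let $V \subset \P^n$ be any smooth subvariety of codimension at least two, and let $Y = \Bl_V \P^n$. Then there are points $p_1, \ldots, p_s$ in $\P^{2n+1}$ and integral linear functions $\lambda_0, \ldots, \lambda_s$ of two variables with the following property. For all $a$ and $b$, the forms of degree $a$ with multiplicity at least $b$ along $V$ correspond bijectively, and compatibly with sums and products, to the forms of degree $\lambda_0(a,b)$ with multiplicity at least $\lambda_i(a,b)$ at each $p_i$. So the symbolic Rees algebra of any smooth space curve, of any genus, is computed by fat points in $\P^7$, and by a bundle of rank eight on a toric surface.
\end{example}

\section{Preliminaries} \label{sec:prelim}

All valuations are trivial on $\k$. A valuation is \emph{divisorial} if it is a positive rational multiple of the order of vanishing along a prime divisor on some birational model. We write $\ord_p$ for the multiplicity at a smooth point $p$. By Abhyankar's inequality, the restriction of a divisorial valuation to a subfield is divisorial or trivial. By Cohen's structure theorem, the completion at a divisorial valuation with residue field $\kappa$ is isomorphic over $\k$ to $\kappa((t))$.

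A \emph{marked variety} is a variety together with finitely many divisorial valuations of its function field, each with value group $\Z$. Its \emph{primes} are these valuations and the orders of vanishing along its prime divisors. The notions below depend only on the function field and the set of primes. In particular, we identify $\Bl_S \P^m$ with $\P^m$ marked by the $\ord_p$, for $p \in S$.

Let $X \dto Y$ be a dominant rational map of marked varieties. A prime of $X$ is \emph{horizontal} if it is trivial on $\k(Y)$, and it \emph{lies over} $v$ if it restricts to a positive multiple of $v$. For $f \in \k(X)$, let $\delta_Y(f)$ be the least integer $\delta \geq 0$ such that $w(f) \geq -\delta$ for all horizontal primes $w$. The map is a \emph{contraction} if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] Over every prime of $Y$ lies a prime of $X$.
\item[(C2)] If $\delta_Y(f) = 0$, then $f \in \k(Y)$.
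\end{enumerate}
A composite $X \dto Z \dto Y$ of contractions is a contraction. Indeed, $\delta_Z \leq \delta_Y$, so a function with $\delta_Y(f) = 0$ lies in $\k(Z)$, and by (C1) it has no horizontal pole on $Z$.

\begin{lem} \label{lem:sections}
Let $\psi: X \dto Y$ be a contraction of smooth varieties. Then $H^0(Y,D) = H^0(X, \psi^*D)$ as subspaces of $\k(X)$, for every divisor $D$, and $\psi^*$ is injective on Picard groups.
\end{lem}

\begin{proof}
The map is regular in codimension one, so divisors and their sections pull back. Since $\psi^*D$ has no horizontal component, any section $f$ of $\psi^*D$ lies in $\k(Y)$. Let $E$ be a prime divisor of $Y$, with coefficient $c$ in $D$, and let $w$ be a prime of $X$ restricting to $e \cdot \ord_E$. Then $w$ has coefficient $ec$ in $\psi^*D$, and hence $\ord_E(f) \geq -c$. This proves the equality. If $\psi^*D$ is trivial, then $D$ and $-D$ both have nonzero sections, so $D$ is trivial.
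\end{proof}

We will build contractions from maps that satisfy a quantitative form of (C2). We say that $X \dto Y$ is \emph{elementary} if it satisfies (C1) and the following condition.
\begin{enumerate}
\item[(E)] For each finite set $P$ of primes of $X$, there is a finite set $\Lambda \subset \k(X)$ such that every $f$ with poles only in $P$ is a polynomial over $\k(Y)$, of degree at most $\delta_Y(f)$, in the elements of $\Lambda$.
\end{enumerate}
Elementary maps are contractions. Since $\Lambda$ may be enlarged, it is enough in (E) to bound the degree by a constant multiple of $\delta_Y(f)$.

\begin{lem} \label{lem:elementary}
Suppose $\psi: X \dto Y$ satisfies \emph{(C1)}. Then $\psi$ is elementary in cases \emph{(1)} and \emph{(2)}, and a composite of elementary maps in case \emph{(3)}.
\begin{enumerate}
\item The map is a morphism with $\psi_* \O_X = \O_Y$.
\item The field $\k(X)$ is the fraction field of $\k(Y)[M]$, for a lattice $M$. The primes of $X$ include the prime divisors of $\Spec \k(Y)[M]$, as well as the valuations $\sum f_u \chi^u \mapsto \min_{f_u \neq 0} \<u,a\>$, for $a$ in a set that positively spans $\Hom(M, \R)$.
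\item The map is a linear projection of projective spaces, whose center is spanned by points $p$ such that $\ord_p$ is a prime of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\delta = \delta_Y(f)$. In case (1), choose an effective ample divisor $A$ on the generic fiber that contains the horizontal prime divisors in $P$, and whose section ring is generated in degree one. Then $f$ is a section of $\delta A$.

In case (2), choose a nonzero $b \in \k(Y)[M]$ vanishing on the prime divisors of $\Spec \k(Y)[M]$ that are in $P$. Then $b^\delta f$ lies in $\k(Y)[M]$. Its exponents satisfy $\<u,a\> \geq -c\delta$ for all of the given vectors $a$, where $c$ is independent of $f$. So they are bounded linearly in $\delta$.

In case (3), project from one point at a time, marking each intermediate space with the nontrivial restrictions of the marked valuations of $X$. Projection from $p$ is a $\P^1$-bundle on the blowup at $p$, so (1) applies at each step.
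\end{proof}

The next lemma says that a divisorial valuation is determined by a finite part of any parametrization.

\begin{lem} \label{lem:perturb}
Let $v$ be a divisorial valuation of $K = \k(x_1, \ldots, x_n)$. There is a positive integer $\ell$ with the following property. Let $(L, w)$ be a valued field, and let $\iota: K \to L$ be an embedding with $w \circ \iota = v$. If $\xi_1, \ldots, \xi_n \in L$ are algebraically independent and $w(\xi_j - \iota x_j) \geq \ell$ for all $j$, then $w(f(\xi)) = v(f)$ for all $f \in K$.
\end{lem}

\begin{proof}
Write $v = e \cdot \ord_E$, where $E$ is a prime divisor on a normal affine model $\Spec \k[g_1, \ldots, g_s]$ and $g_1$ is a uniformizer for $E$. If $\ell$ is large, in terms of $v$ and the rational functions $g_i$, then $w(g_i(\xi) - \iota g_i) > e$ for all $i$. The same inequality then holds for every polynomial in the $g_i$. So the valuation $f \mapsto w(f(\xi))$ has center $E$ and takes the value $e$ on $g_1$, and hence it is $v$.
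\end{proof}

Finally, we recall the bundles studied in \cite{GHPS}. Let $X(\Sigma)$ be a smooth toric variety with torus $T$ and character lattice $M$, and write $a_\rho$ for the primitive generator of a ray $\rho$. Let $F$ be a vector space. For each $\rho$, let $F_\rho \subset F$ be a hyperplane or zero, and set
\[
F^{\rho}(j) = \left\{ \begin{array}{ll} F & \mbox{ for } j \leq 0, \\ F_\rho & \mbox{ for } j = 1, \\ 0 & \mbox{ for } j > 1. \end{array} \right.
\]
If the hyperplanes attached to the rays of each cone meet transversely, then these filtrations define a toric vector bundle $\F$ \cite{Klyachko}. Let $\P(\F)$ and $\P_F$ be the spaces of rank one quotients. Over the torus, $\P(\F)$ is $T \times \P_F$. Each hyperplane $F_\rho$ gives a point $p_\rho \in \P_F$, and the prime $w_\rho$ of $\P(\F)$ over the invariant divisor of $\rho$ is given on $\k(\P_F)[M]$ by
\begin{equation} \label{eq:ray}
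w_\rho\Big( \sum f_u \chi^u \Big) = \min_{f_u \neq 0} \big( \<u, a_\rho\> + \ord_{p_\rho}(f_u) \big).
\end{equation}
The second summand is omitted if $F_\rho$ is zero. To see this, extend a basis $e_1, \ldots, e_{r-1}$ of the hyperplane $F_\rho$ by a vector $e_0$, and choose $u$ with $\<u, a_\rho\> = 1$. Then $e_0$ and the $\chi^{-u} e_i$ form a frame over the affine chart of $\rho$, while the $e_i/e_0$ are local coordinates at $p_\rho$. Compare \cite[Lemma~5.2]{GHPS}.

\section{Point blowups and Cox rings} \label{sec:cox}

The proof of Theorem~\ref{thm:points} has two steps. First we trade the exceptional divisors of $Y$, which may be far from rational, for valuations with rational residue fields.

\begin{prop} \label{prop:rational}
Let $Y$ be a rational variety of dimension $n \geq 2$. Then there is an elementary map $\P^{2n} \dto Y$, where $\P^{2n}$ is marked with valuations that are centered at closed points and have residue fields purely transcendental over $\k$.
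\end{prop}

\begin{proof}
Write $K = \k(Y) = \k(x_1, \ldots, x_n)$. Let $v_1, \ldots, v_q$ be the primes of $Y$ that are not prime divisors of $\Spec \k[x]$. There is at least one, because $x_1$ has a pole. Choose $\ell$ so that Lemma~\ref{lem:perturb} holds for all of them.

The residue field of $v_i$ is the function field of an irreducible hypersurface $h_i = 0$ in a second affine space, with coordinates $s_1, \ldots, s_n$. After translations, these hypersurfaces are distinct. By Cohen's theorem, there is an embedding $\iota_i$ of $K$ in the completion of $\k(s)$ along $h_i$ that induces $v_i$. By weak approximation, there are $\phi_1, \ldots, \phi_n \in \k(s)$ with
\[
\ord_{h_i}(\phi_j - \iota_i x_j) \geq \ell \quad \mbox{for all } i \mbox{ and } j.
\]
Let $h_{q+1}, \ldots, h_r$ be the other irreducible factors of the denominators of the $\phi_j$. Set $h = h_1 \cdots h_r$ and $e = \deg h$. For integers $b_j \geq \ell$, to be chosen below, define $z_j \in K(s)$ by
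\[
x_j = \phi_j(s) + h(s)^{b_j} z_j.
\]
Then $\k[s,z,1/h] = \k[s,x,1/h]$. Let $\P^{2n}$ be the projective space with affine coordinates $s$ and $z$. Its function field $K(s)$ contains $K$.

For $i \leq q$, the hypersurface $h_i(s) = 0$ in $\P^{2n}$ lies over $v_i$, by Lemma~\ref{lem:perturb} applied in the completion along this hypersurface. Every other prime of $Y$ is a divisor of $\Spec \k[x]$, and so lies under a divisor of $\Spec \k[s,x,1/h]$. This proves (C1).

We now define the marking. Let $w_0$ be minus the weighted degree on $K[s]$, where $s_1$ has degree two and the other variables have degree one. For $1 \leq i \leq r$, choose a smooth $\k$-point $p_i$ of the hypersurface $h_i = 0$ in $\A^n$, and complete $h_i$ to a regular system of parameters at $p_i$. Let $w_i$ be the monomial valuation of $K(s)$ over $K$ that gives weight $2e^2+1$ to $h_i$ and weight one to the other parameters. The valuations $w_0, \ldots, w_r$ are horizontal. Their residue fields are purely transcendental over $K$, and hence over $\k$.

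We have $w_0(h) < 0$, and $w_i(h) > 0$ for $i \geq 1$. Take all $b_j$ large, with $b_1$ much larger than the others. Then $w_0(z_j) \geq 0$ for all $j$, so $w_0$ is centered at the point at infinity on the $s_1$-axis. For $i \geq 1$, the value $w_i(z_1)$ is negative and less than the values of all other coordinates, so $w_i$ is centered at the point at infinity on the $z_1$-axis.

It remains to prove (E). The prime divisors of $\Spec K[s,1/h]$ are horizontal primes. Given $P$, choose a nonzero $b \in K[s]$ vanishing on those that are in $P$. Let $f \neq 0$ have poles only in $P$, and set $\delta = \delta_Y(f)$. Then
\[
b^\delta f = g / h^m,
\]
with $g \in K[s]$ and $m \geq 0$ minimal. Moreover $w_i(g/h^m) \geq -c\delta$ for $0 \leq i \leq r$, where $c$ is independent of $f$. Taking $i = 0$ gives
\[
\deg g \leq 2em + c \delta.
\]
If $m > 0$, then some $h_i$ does not divide $g$. In this case $w_i(g)$ is at most the order of vanishing at $p_i$ of the restriction of $g$ to the hypersurface $h_i = 0$, which is at most $e \deg g$ by B\'ezout's theorem. Therefore
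\[
(2e^2+1) m - c\delta \ \leq \ w_i(g) \ \leq \ 2e^2 m + ec\delta,
\]
and so $m \leq (e+1)c\delta$. It follows that $f$ is a polynomial over $K$ in $s_1, \ldots, s_n$, $1/b$, and $1/h$, of degree at most a constant times $\delta$.
\end{proof}

In the second step we replace the marked valuations by ordinary points. We use a fibration by complete intersection curves, like the elliptic fibrations in \cite{Totaro}, and prescribe its Taylor expansions at finitely many points.

\begin{prop} \label{prop:jets}
Let $\P^m$ be marked with valuations $v_1, \ldots, v_r$ that are centered at closed points and have residue fields purely transcendental over $\k$. Then there are a finite set $S \subset \P^{m+1}$ and an elementary map $\Bl_S \P^{m+1} \to \P^m$.
\end{prop}

\begin{proof}
Choose affine coordinates $y_1, \ldots, y_m$ on a chart containing all of the centers, and choose $\ell$ so that Lemma~\ref{lem:perturb} holds for all $v_i$. Fix $i$. The completion at $v_i$ is $\k(\tau_1, \ldots, \tau_{m-1})((t))$, and each $y_j$ is a power series in $t$ with constant term in $\k$. After dividing $t$ by a common denominator, we may assume that the coefficients of $t, \ldots, t^{\ell-1}$ are polynomials in $\tau$.

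Let $\sigma_0, \ldots, \sigma_m$ be coordinates on $\A^{m+1}$. The substitution
\[
\tau_l = \sigma_l/\sigma_0, \qquad t = \sigma_0^e
\]
gives an embedding $\iota_i$ of $\k(y)$ in the completion of $\k(\sigma)$ at $\ord_0$, and $\frac{1}{e} \ord_0$ restricts to $v_i$. For large $e$, it takes the truncation of $y_j$ modulo $t^\ell$ to a polynomial $\Gamma_{ij}(\sigma)$, and $\ord_0(\Gamma_{ij} - \iota_i y_j) \geq e\ell$. We use the same $e$ for all $i$.

Choose distinct points $p_1, \ldots, p_r \in \A^{m+1}$, and let $W$ be the subscheme defined by the product of the ideals $\mathfrak m_{p_i}^{e\ell}$. Consider tuples $(q_0, \ldots, q_m)$ of forms of degree $d$ on $\P^{m+1}$ whose dehomogenizations satisfy
\[
q_0 \equiv 1, \qquad q_j \equiv \Gamma_{ij}(\sigma - p_i) \pmod{\mathfrak m_{p_i}^{e\ell}}
\]
for all $i$ and $j \geq 1$. For large $d$, they form a nonempty affine space that surjects onto the tuples of $1$-jets at every point outside $W$. Having a nontransverse common zero at such a point is a condition of codimension $m+2$. So a general tuple has $d^{m+1}$ transverse common zeros, and none of them is on $W$.

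On the blowup $X_0$ at these zeros, the tuple defines a morphism $q: X_0 \to \P^m$ that maps each exceptional divisor isomorphically onto $\P^m$. The finite part of the Stein factorization of $q$ therefore has a section, and so $q_* \O_{X_0} = \O_{\P^m}$. By Lemma~\ref{lem:perturb}, with $\xi_j = q_j/q_0$, the valuation $\ord_{p_i}$ lies over $v_i$. Let $S$ consist of the common zeros and the $p_i$. Then (C1) holds, and Lemma~\ref{lem:elementary}(1) applies.
\end{proof}

One Cremona transformation now puts the points in linearly general position.

\begin{lem} \label{lem:cremona}
Let $S$ be a finite subset of $\P^m$, for $m \geq 2$, and let $\gamma$ be the standard Cremona transformation in general coordinates $x_0, \ldots, x_m$. Then the union $S'$ of $\gamma(S)$ with the coordinate points is in linearly general position, and $\gamma^{-1}$ gives an elementary map $\Bl_{S'} \P^m \dto \Bl_S \P^m$.
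\end{lem}

\begin{proof}
Represent the points $p \in S$ by vectors. The rational functions $x \mapsto 1/x(p)$ on the space of linear forms have distinct polar hyperplanes, so they are linearly independent. Hence, for general $x_j$, all square minors of the matrix $(1/x_j(p))$ are nonzero. This is the first assertion. The map $\gamma$ is an automorphism of the torus, and it exchanges the coordinate hyperplanes with the exceptional divisors over the coordinate points. So every prime of $\Bl_S \P^m$ is a prime of $\Bl_{S'} \P^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Propositions~\ref{prop:rational} and \ref{prop:jets} give a contraction $\Bl_S \P^{2n+1} \dto Y$. To increase the dimension by one, project from a point $o$, and blow up $o$ together with one lift of each point of $S$. This is an elementary map, by Lemma~\ref{lem:elementary}. Repeat until the dimension is $m$, and then apply Lemma~\ref{lem:cremona}.
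\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Let $F$ have dimension $r$, and choose $S \subset \P_F$ as in Theorem~\ref{thm:points}. Let $X(\Sigma)$ be smooth of dimension $d \leq r$, with at least $|S| + 2r$ rays. By Steinitz's theorem, some set of at most $2d$ rays positively spans $\Hom(M,\R)$. Assign the points of $S$ to distinct rays outside this set, and put $F_\rho = 0$ for all other rays. Since $S$ is in linearly general position and $d \leq r$, we obtain a toric vector bundle $\F$. By (\ref{eq:ray}), the map $\P(\F) \dto \Bl_S \P_F$ satisfies (C1) and the hypotheses of Lemma~\ref{lem:elementary}(2). So it is elementary, and the theorem follows.
\end{proof}

\begin{remark}
Every smooth rational surface is dominated by an iterated blowup of $\P^2$, to which Proposition~\ref{prop:jets} applies directly. So for surfaces one may take $m = 3$ and $r = 4$.
\end{remark}

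\section{Cotangent bundles} \label{sec:cotangent}

In this section $\k$ has characteristic zero. The points attached to a cotangent bundle are rational, but the common zeros in Proposition~\ref{prop:jets} usually are not. We therefore need a different construction, which gives no control of the dimension. We begin by carrying out Proposition~\ref{prop:rational} over $\Q$.

\begin{lem} \label{lem:overQ}
For $Y$ as in Theorem~\ref{thm:cotangent}, the marked valuations in Proposition~\ref{prop:rational} can be defined over $\Q$, with residue fields purely transcendental over $\Q$.
\end{lem}

\begin{proof}
It suffices to choose the $h_i$, $\phi_j$, and $p_i$ in that proof over $\Q$. Let $x$ be affine coordinates on $\P^n_\Q$. The residue field of each $v_i$ is the function field of a smooth variety over $\Q$ with a rational point. A general projection of this variety gives a geometrically irreducible hypersurface $h_i = 0$ with a smooth rational point $p_i$. Cohen's theorem and weak approximation hold over $\Q$.

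A common denominator of the $\phi_j$ is a power of $H = h_1 \cdots h_q$ times a polynomial $\Delta$ prime to $H$. For large $a$, the approximation is unaffected if we replace $\Delta$ by $\Delta + H^a G$, for any polynomial $G$. Fix a rational point $p$ with $H(p) \neq 0$, and take $G \in \Q[s]$ general of large degree, subject to the vanishing of $\Delta + H^aG$ at $p$. By Bertini's theorem, the resulting hypersurface is geometrically irreducible, and it is smooth at $p$. We take it as the only additional factor of $h$.
\end{proof}

A primitive cocharacter $a$ of a torus defines the \emph{toric} valuation $\sum c_u \chi^u \mapsto \min \<u,a\>$. We call a valuation on $\P^m$ \emph{linear} if it is toric in some homogeneous coordinates defined over $\Q$. For instance, $\ord_p$ is linear for every rational point $p$. Under a split surjection of tori, prime divisors lift to prime divisors, toric valuations lift to toric valuations, and multiplicities at rational points lift to multiplicities at rational points.

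\begin{prop} \label{prop:circuits}
Let $\P^m$ be marked with valuations defined over $\Q$, whose residue fields are purely transcendental over $\Q$. Then there are a finite set $S \subset \P^e(\Q)$, for some $e$, and a composite of elementary maps $\Bl_S \P^e \dto \P^m$, such that the points of $S$ with horizontal exceptional divisors span $\P^e$.
\end{prop}

\noindent The first step below is modeled on the toric projections in \cite{CT15, CLTU}, and the second uses the addition map that underlies Nagata's counterexample \cite{Nagata}.

\begin{proof}
We treat three successively more general kinds of markings.

\emph{Step 1: toric valuations, and multiplicities at rational points of the torus $T$ of $\P^m$.} Let $a_1, \ldots, a_l$ be the marked cocharacters together with the ray generators of $\P^m$. Fix a large integer $R$, let $e = 2Rl$, and divide the basis of $\Z^e$ into $l$ blocks of size $2R$. Sending each vector of the $i$th block to $a_i$ defines a split surjection $T' \to T$, where $T' = \mathbf G_m^e$.

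The images of the sign vectors in $\{\pm 1\}^e$ are the vectors $2\sum c_i a_i$, with $c_i \in \Z$ and $|c_i| \leq R$. In particular, each $2a_i$ is such an image. The span of the sign vectors in the kernel contains all differences of two basis vectors in one block and, since $R$ is large, lifts of a basis for the relations among the $a_i$. So these sign vectors span the kernel over $\R$. Being closed under negation, they span it positively.

Lift the marked points to rational points of $T'$. Let $t_1, \ldots, t_e$ be the coordinates on $T'$, and choose $c \in \Q^*$ different from all coordinates of the lifted points. Give $\P^e$ the affine coordinates $1/(t_j - c)$, so that its affine chart is $(\P^1 \smallsetminus \{c\})^e$. The valuation of a sign vector is the multiplicity at a rational point of this chart, with each $t_j$ equal to $0$ or $\infty$. The divisor $t_j = c$ of $T'$ is the exceptional divisor over the point at infinity on the $j$th axis. Let $S$ consist of the points of these two kinds and the lifted points. Then $\Bl_S \P^e \dto \P^m$ is elementary, by Lemma~\ref{lem:elementary}(2).

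At least $\binom{2R}{R}^l > e$ of the exceptional divisors are horizontal. After applying Lemma~\ref{lem:cremona}, with coordinates defined over $\Q$, the corresponding points span $\P^e$. They remain horizontal under any further composition.

\emph{Step 2: linear valuations $v_1, \ldots, v_r$.} We may assume $r \geq 2$. Let $V = \k^{m+1}$. Each $v_i$ is given by weights on some rational coordinates of $V$, and we use these coordinates on the $i$th summand of $V^{\oplus r}$. Addition $V^{\oplus r} \to V$ induces a linear projection onto $\P^m$. Its center is not contained in any coordinate hyperplane, so it is spanned by rational points of the torus. The toric valuation with the weights of $v_i$ on the $i$th summand, and larger weights on all other coordinates, lies over $v_i$. By Lemma~\ref{lem:elementary}(3), we are reduced to Step~1.

\emph{Step 3: the general case.} Let $x_0, \ldots, x_m$ be homogeneous coordinates, and let $\sigma_0, \ldots, \sigma_m$ be homogeneous coordinates on a second projective space. The completion at each marked valuation $v_i$ is isomorphic, over $\Q$, to the completion along $\sigma_0 = 0$. So there are forms
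\[
\Gamma_{ij} = \sum_\alpha c_{ij\alpha} \sigma^\alpha \in \Q[\sigma], \qquad 0 \leq j \leq m,
\]
all of one degree $b \geq 2$, such that $\Gamma_{ij}/\Gamma_{i0}$ approximates $x_j/x_0$ as closely as Lemma~\ref{lem:perturb} requires for $v_i$. Introduce a variable $y_{i\alpha}$ for each $i$ and each monomial $\sigma^\alpha$ of degree $b$, along with variables $y_j'$ and $y_j''$, and put
\[
x_j = \sum_{i, \alpha} c_{ij\alpha} y_{i\alpha} + y_j' + y_j''.
\]
This is a linear projection $\P_y \dto \P^m$, whose center is again spanned by rational points of the torus. Next write each $y$-variable as a product of $b$ new variables $z$, using disjoint sets of new variables. This gives a map $\P_z \dto \P_y$ that is a split surjection on tori.

Fix $i$. For each $\alpha$, match the $b$ factors of $y_{i\alpha}$ with the $b$ factors of $\sigma^\alpha$. For each $l$, choose one variable matched with $\sigma_l$, and identify it with $\sigma_l$. As linear coordinates on $\P_z$, take the $\sigma_l$, the differences $z - \sigma_l$ for the other variables $z$ matched with $\sigma_l$, and the unmatched variables. Give $\sigma_0$ weight one, the other $\sigma_l$ weight zero, and all remaining coordinates a large weight $\ell$. Then $x_j - \Gamma_{ij}(\sigma)$ has weight at least $\ell$, so this linear valuation $w_i$ lies over $v_i$, by Lemma~\ref{lem:perturb}.

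Mark $\P_y$ with the restrictions of the $w_i$ and with rational points of the torus that span the center of projection. Mark $\P_z$ with the $w_i$, with lifts of those points, and with toric valuations that positively span the kernel. Lemma~\ref{lem:elementary} applies to both maps, and the marked valuations on $\P_z$ are all linear. So we are reduced to Step~2.
\end{proof}

The first paragraph of the next proof is a version of K\"uhne's universality theorem for the resonance arrangement \cite{Kuhne}.

\begin{proof}[Proof of Theorem~\ref{thm:cotangent}]
By Lemma~\ref{lem:overQ} and Proposition~\ref{prop:circuits}, there is a composite of elementary maps $\Bl_S \P^e \dto Y$, where $S$ is represented by vectors $b_1, \ldots, b_l \in \Z^{e+1}$ and the points with horizontal exceptional divisors span. The cocharacter lattice of $\overline{L}_d$ is $N = \Z^{d+1}/\Z(1, \ldots, 1)$, and its ray generators $a_\rho$ are the nonzero classes of vectors with entries $0$ and $1$. Fix a large integer $R$. For $d+1 \geq 2Rl$, define $N \to \Z^{e+1}$ by sending $R$ basis vectors to each $b_i$, another $R$ to each $-b_i$, and the rest to zero. The kernel is spanned over $\Q$ by ray generators. Indeed, take the basis vectors sent to zero, the sums of two basis vectors sent to $b_i$ and $-b_i$, and one vector for each relation in a basis of relations among the $b_i$.

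Up to a twist, the cotangent bundle is given by filtrations as in Section~\ref{sec:prelim}, with $F = M \otimes \k$ and $F_\rho = a_\rho^\perp$ \cite{Klyachko}. So $\P_F$ is the space of lines in $N \otimes \k$, and $p_\rho$ is the line through $a_\rho$. Let $Z$ be the blowup of $\P_F$ at all $p_\rho$. By Lemma~\ref{lem:elementary}(3), the map $Z \dto \Bl_S \P^e \dto Y$ is a composite of elementary maps. Let $H$ be the set of rays $\rho$ such that $\ord_{p_\rho}$ is horizontal over $Y$. It contains the rays in the kernel and the rays over horizontal points of $S$, so it spans $N \otimes \Q$.

Let $X = \P(\Omega_{\overline{L}_d})$. By (\ref{eq:ray}), the map $X \dto Z$ satisfies (C1), and hence so does $X \dto Y$. Suppose $f = \sum f_u \chi^u$ lies in $\k(Z)[M]$, with $\delta_Y(f) \leq \delta$. Every hypersurface in $\P_F$ gives a prime of $X$, whose value on $f$ is the least order of the $f_u$. Furthermore, the negative of each ray is a ray, with the same point $p_\rho$. Applying (\ref{eq:ray}) to both rays, we find that every nonzero $f_u$ satisfies
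\begin{equation} \label{eq:coefficients}
\delta_Y(f_u) \leq \delta \mbox{ on } Z, \qquad \ord_{p_\rho}(f_u) \geq |\<u, a_\rho\>| - \delta \ \mbox{ for } \rho \in H.
\end{equation}
Now let $f$ be any function on $X$ with $\delta_Y(f) = 0$. Then $f \in \k(Z)[M]$, and the first inequality shows that each $f_u$ is in $\k(Y)$. So $\ord_{p_\rho}(f_u) = 0$ for $\rho \in H$, and the second inequality forces $u = 0$. This proves (C2).
\end{proof}

\section{Pseudoeffective cones} \label{sec:cones}

To pass to closures, we must show that a function with small horizontal poles can be replaced by a function on $Y$, with little loss in its orders of vanishing. We therefore consider the following condition on $X \dto Y$.
\begin{enumerate}
\item[(C3)] For each finite set $P$ of primes of $X$, there are a finite set $Q$ of primes of $Y$, and constants $C_w$ indexed by the divisorial valuations of $\k(X)$, as follows. For every $f \neq 0$ with poles only in $P$, there is $g \in \k(Y)^*$, with poles only in $Q$, such that $w(g) \geq w(f) - C_w \delta_Y(f)$ for all $w$.
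\end{enumerate}
We use the following theorem; see \cite{Rees} and \cite{HS}.

\begin{IR}
Let $R$ be a normal local domain, essentially of finite type over a field, and let $w$ and $w'$ be divisorial valuations centered at its maximal ideal. Then there is a constant $C$ such that $w(f) \leq C w'(f)$ for all nonzero $f \in R$.
\end{IR}

\begin{lem} \label{lem:izumi}
Let $X \dto Z$ be a dominant map of marked varieties, with $K = \k(Z)$ algebraically closed in $L = \k(X)$. Fix a finite set $P$ of primes of $X$ and a finite set $\Lambda \subset L$. Then there are a finite set $Q$ of primes of $Z$ and constants $C_w$ as follows. If $f \neq 0$ has poles only in $P$ and is a polynomial over $K$ of degree at most $m$ in $\Lambda$, then there is $g \in K^*$, with poles only in $Q$, such that $w(g) \geq w(f) - C_w m$ for all divisorial valuations $w$ of $L$.
\end{lem}

\begin{proof}
We may assume that $\Lambda$ generates $L$ over $K$. Let $t$ be a variable. By Noether normalization, there is a transcendence basis $\tau$ of $L$ over $K$ such that the graded ring $K[t, t\Lambda]$ is finite over $K[t, t\tau]$. Then $ft^m$ is integral over $K[t, t\tau]$, and $f$ is integral over $K[\tau]$.

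Let $v$ be either the trivial valuation of $K$ or a divisorial valuation with value group $\Z$, and let $\O_v$ be its valuation ring. Let $w_1, \ldots, w_r$ be the extensions to $L$ of the Gauss extension of $v$ to $K(\tau)$, and set
\[
\underline{v}(f) = \min_i w_i(f).
\]
If $\underline{v}(f) \geq 0$, then $f$ is integral over $\O_v[\tau]$, and $ft^m$ lies in the integral closure $R_v$ of $\O_v[t, t\tau]$ in $L(t)$. Both statements can be checked at the primes of height one.

Choose an affine open set $\Spec B$ in $Z$, and a basis $\theta_j$ of $L$ over $K(\tau)$ such that the integral closure of $B[\tau]$ in $L$ is contained in $\bigoplus B[\tau] \theta_j$. Write $f = \sum g_{j\alpha} \tau^\alpha \theta_j$, with $g_{j\alpha} \in K$. Let $g$ be any nonzero coefficient, except that we take $g = f$ if $m = 0$. The integral closure of $\O_v[\tau]$ in $L$ is a finite module, so there is a constant $c_v \geq 0$, independent of $f$, with
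\begin{equation} \label{eq:gauss}
v(g) \geq \lfloor \underline{v}(f) \rfloor - c_v.
\end{equation}
We may take $c_v = 0$ for the prime divisors of $\Spec B$. For these $v$, the $w_i$ correspond to divisors on one fixed model of $L$, the normalization of $\Spec B[\tau]$. So, for all but finitely many $v$, they are multiples of primes of $X$ outside $P$. Thus the poles of $g$ lie in a finite set $Q$ independent of $f$.

The required inequality is clear for $m = 0$, so suppose $m \geq 1$. Let $w$ be a divisorial valuation of $L$, scaled so that its restriction $v$ is as above. By (\ref{eq:gauss}), it suffices to show that $w(f) \leq \underline{v}(f) + Cm$ for a constant $C$. Multiplying $f$ by an element of $K$, we may assume $0 \leq \underline{v}(f) < 1$.

The ring $R_v$ is normal and graded. Its degree zero part is $\O_v$, because $K$ is algebraically closed in $L$. Extend $w$ and the $w_i$ to $L(t)$ by giving $t$ a large integer weight $c$. These extensions are divisorial and are centered at the homogeneous maximal ideal of $R_v$. Applying the Izumi--Rees Theorem to $ft^m$ and each $w_i$ gives
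\[
w(f) + cm \ \leq \ C' (\underline{v}(f) + cm) \ \leq \ C'(1 + c)m,
\]
and the lemma follows.
\end{proof}

\begin{lem} \label{lem:compose}
Suppose $Z \dto Y$ satisfies \emph{(C3)}. Suppose $X \dto Z$ satisfies \emph{(C1)}, the field $\k(Z)$ is algebraically closed in $\k(X)$, and \emph{(E)} holds for $X \dto Z$ with $\delta_Y$ in place of $\delta_Z$. Then $X \dto Y$ satisfies \emph{(C3)}. In particular, every composite of elementary maps satisfies \emph{(C3)}.
\end{lem}

\begin{proof}
Let $f \neq 0$ have poles only in $P$, and set $\delta = \delta_Y(f)$. Lemma~\ref{lem:izumi} gives $g' \in \k(Z)^*$, with poles in a fixed finite set $Q'$, such that $w(g') \geq w(f) - C_w \delta$ for all $w$. Over each prime in $Q'$ that is horizontal over $Y$, fix a prime $w$ of $X$. Then $w$ is horizontal over $Y$, so $w(g') \geq -(1 + C_w)\delta$. Hence $\delta_Y(g')$ is at most a constant times $\delta$. Now apply (C3) to $g'$, recalling that each divisorial valuation of $\k(X)$ is divisorial or trivial on $\k(Z)$.

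An elementary map $X \dto Z$ satisfies the hypotheses, because $\delta_Z \leq \delta_Y$ and because functions algebraic over $\k(Z)$ have no horizontal poles. The last assertion follows by induction, starting from the identity of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We first check that each of our contractions $\psi: X \dto Y$ satisfies (C3). Those in Theorems~\ref{thm:points} and \ref{thm:bundles} are composites of elementary maps.

For Theorem~\ref{thm:cotangent}, we keep the notation of its proof. The map $Z \dto Y$ satisfies (C3). Let $f$ have poles only in $P$, and set $\delta = \delta_Y(f)$. For a fixed nonzero $b \in \k(Z)[M]$, we have $b^\delta f = \sum f_u \chi^u$, where the $f_u$ have poles in a fixed finite set of primes of $Z$. They satisfy (\ref{eq:coefficients}) with $\delta$ replaced by a constant multiple. For $\rho \in H$, the valuation $\ord_{p_\rho}$ vanishes on $\k(Y)^*$, so (C3) for $Z \dto Y$ bounds $\ord_{p_\rho}(f_u)$ above by a constant times $\delta$. By (\ref{eq:coefficients}), the exponents $u$ are then bounded linearly in $\delta$. So Lemma~\ref{lem:compose} applies.

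Pullback preserves effective divisors, and hence pseudoeffective classes. For the converse, let $D$ be a real divisor such that $\psi^* D$ is pseudoeffective. Fix an effective ample divisor $A$ on $X$. Let $P$ consist of the components of $A$ and of the pullbacks of the components of $D$. Take $Q$ as in (C3), enlarged to contain the components of $D$, and let $G$ be the sum of the divisors in $Q$.

Let $\epsilon > 0$ be rational. There is a rational divisor $D'$, with the same support as $D$ and coefficients within $\epsilon$ of those of $D$, such that $\psi^*D' + \epsilon A$ is big. Choose a nonzero section $f$ of a multiple $m(\psi^*D' + \epsilon A)$. Its horizontal poles are bounded by $m\epsilon A$. Let $g$ be given by (C3). Comparing orders along one fixed prime over each member of $Q$, as in Lemma~\ref{lem:sections}, we find that
\[
\operatorname{div}(g) + m(D' + c\epsilon G) \geq 0,
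\]
where $c$ is independent of $\epsilon$, $m$, and $f$. Letting $\epsilon$ go to zero shows that $D$ is pseudoeffective.
\end{proof}

\section{Some generalizations}

Propositions~\ref{prop:rational} and \ref{prop:jets} do not require $Y$ to be smooth. We can therefore describe all targets of contractions, including those that are singular or not rational.

\begin{cor}
For a variety $Y$, the following are equivalent.
\begin{enumerate}
\item There is a contraction onto $Y$ from a blowup of a projective space at finitely many points.
\item There is a contraction onto $Y$ from a projectivized toric vector bundle.
\item The field $\k(Y)$ is algebraically closed in some finitely generated, purely transcendental extension of $\k$ that contains it.
\end{enumerate}
If $Y$ is smooth, then the contractions can be chosen so that the conclusion of Theorem~\ref{thm:cones} holds.
\end{cor}

\begin{proof}
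The sources in (1) and (2) are rational, and a function algebraic over $\k(Y)$ has no horizontal poles. So each of these conditions implies (3).

Suppose (3) holds, and let $W$ be the normalized graph of the corresponding map $\P^n \dto Y$. Adjoining variables, we may assume $n \geq 2$. The morphism $W \to Y$ is elementary, by Lemma~\ref{lem:elementary}(1). The proofs of Theorems~\ref{thm:points} and \ref{thm:bundles} apply to the rational variety $W$, and give composites of elementary maps onto $Y$. These satisfy (C3) by Lemma~\ref{lem:compose}, and the last part of the proof of Theorem~\ref{thm:cones} applies to them.
\end{proof}

\end{document}
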